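\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\be{{\boldsymbol e}}
\def\bu{{\boldsymbol u}}
\def\bz{{\boldsymbol z}}

\begin{document}

\title{Covering Integral Points of a Convex Body by Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 52C05, 11H06; Secondary 52C15, 11C08}
\keywords{lattice points, lattice width, plane curves, plank problem}

\begin{abstract}
Suppose that the integral points of a plane convex body can be covered by $N$ lines. We prove that they can then be covered by at most $5N/3$ parallel lines, and that no smaller constant will do. This solves a problem of Brass in dimension two. The bound remains valid when the $N$ lines are replaced by an arbitrary algebraic curve of degree $N$. We also show that $(4N+7)/3$ parallel lines suffice. For curves of degree divisible by $3$, this is within one line of the truth.
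\end{abstract}

\maketitle

\section{Introduction and notation}

Let $K \subset \real^d$ be a convex body, and suppose that
$$K \cap \zed^d \subset H_1 \cup \dots \cup H_N,$$
where $H_1,\dots,H_N$ are hyperplanes. In Tarski's plank problem, solved by Bang \cite{bang}, a covering by parallel planks is always optimal. For integral points this fails: hyperplanes in several directions may do better than any parallel family. How much better can they do? The following question is due to Brass (see Problem 4.4 of \cite{bezdek}).

\begin{prob} \label{p1} Determine the least number $c(d)$ with the following property: whenever the integral points of a convex body in $\real^d$ lie on $N$ hyperplanes, they lie on at most $c(d)N$ parallel hyperplanes.
\end{prob}

One motivation for Problem \ref{p1} is the conjecture of Corzatt \cite{corzatt} that in the plane some optimal covering uses at most four slopes. It follows from the work of Bezdek and Hausel \cite{bh} and of Talata \cite{talata} that $c(d)$ is finite, and in fact $c(d)=O(d^2)$. Further results for symmetric bodies are in \cite{bl}, and \cite{verreault} is a survey. As far as we know, the value of $c(d)$ has not been determined for any $d \geq 2$. We determine it in the plane.

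\begin{thm} \label{brass} If the integral points of a convex body in $\real^2$ can be covered by $N \geq 1$ lines, then they can be covered by at most
$$\min \left\{ \frac{5N}{3},\ \frac{4N+7}{3} \right\}$$
parallel lines. Moreover, $c(2)=5/3$.
\end{thm}

We will deduce this from a statement about polynomials. A non-empty finite set $S \subset \zed^2$ is a {\it convex lattice set} if it contains every integral point of its convex hull. For a linear form $\varphi$ put $w_\varphi(S) = \max_S \varphi - \min_S \varphi$. The {\it lattice width} $w(S)$ is the minimum of $w_\varphi(S)$ over all non-zero forms with integer coefficients. Clearly $S$ lies on $w(S)+1$ parallel lines. A union of $M$ lines is a curve of degree $M$, so we are led to a more general question.

\begin{prob} \label{problem2} How large must $w(S)$ be to guarantee that every curve of degree $M$ misses a point of the convex lattice set $S$?
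\end{prob}

Our answer is as follows.

\begin{thm} \label{main} Let $M \geq 1$, let $F \in \real[X,Y]$ be a non-zero polynomial of degree at most $M$, and let $S$ be a convex lattice set with
\begin{equation}
\label{hyp}
w(S) > \min \left\{ \frac{5M-3}{3},\ \frac{4M+4}{3} \right\}.
\end{equation}
Then $F(\bz) \neq 0$ for some $\bz \in S$.
\end{thm}

The factor $4/3$ is already present in the literature. B\'ar\'any and F\"uredi \cite{bf} proved that $w(S) \leq \frac{4}{3} \ell + 1$, where $\ell+1$ is the largest number of collinear points in $S$. Ito \cite{ito2} proved that the Seshadri constant of a polarized toric surface at a general point is at least $3/4$ of the lattice width of its polygon. A bound of the form $4M/3+O(1)$ in Problem \ref{problem2} can be derived from either result. The value of $c(2)$, however, is decided by small $M$, where the error term matters. The new ingredient here is a way of finding two {\it adjacent} lattice lines which both contain many points of $S$.

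Section 2 contains a reduction to subsets of a square and two simple bounds on the width. Adjacent lines with many points are produced in section 3, and in section 4 we compare three candidates for their direction. Theorem \ref{main} is proved in section 5, where we also show that it is close to optimal. Theorem \ref{brass} is deduced in section 6.
\bigskip

Let us fix some notation. In sections 2--4, $S$ is a convex lattice set of lattice width $w \geq 1$, the polygon $P$ is its convex hull, and $M$ is a positive integer. All changes of coordinates are affine bijections of $\zed^2$, so they preserve the lattice width. A {\it direction} is a primitive vector $\be \in \zed^2$, taken up to sign. The lines parallel to $\be$ which meet $\zed^2$ are the {\it rows} in this direction. We measure segments parallel to $\be$ in units of $\be$, and write $\lambda(\be)$ for the length of a longest chord of $P$ parallel to $\be$. For $a,b \geq 0$ put
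$$h(a,b) = \frac{ab}{a+b}, \qquad h(0,0)=0.$$
This function is non-decreasing in each variable, and $h(a,b) \leq (a+b)/4$. It is concave and homogeneous, hence superadditive.
\bigskip

\section{Preliminary bounds}

Our first lemma is contained in the classification of minimal polygons by Cools and Lemmens \cite{cl}. We include a short proof.

\begin{lem} \label{square} Suppose that $w(S \setminus \{V\}) < w$ for every vertex $V$ of $P$. Then in suitable coordinates $S \subset [0,w]^2$.
\end{lem}

\proof
Choose a primitive form $\varphi$ with $w_\varphi(S)=w$. Since $P$ has at least three vertices, there is a vertex $V$ such that $S' = S \setminus \{V\}$ still has $w_\varphi(S')=w$. Choose a primitive form $\theta$ with $w_\theta(S') \leq w-1$. It is independent of $\varphi$.

Suppose first that $w_\theta(S)=w$. By convexity, $w_\psi(S) \leq w$ for every form $\psi$ in the triangle with vertices $0,\varphi,\theta$. Among the integer forms in this triangle which are independent of $\varphi$, let $\psi$ be nearest to the line $\real \varphi$. The triangle with vertices $0,\varphi,\psi$ contains no other integer form, so $\varphi,\psi$ is a basis. After a translation it gives the required coordinates.

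Now suppose that $w_\theta(S) \geq w+1$. We may assume that $V$ is the origin, that $\theta=Y$, and that
$$\gamma \leq Y \leq \gamma+w-1 \quad \text{on } S',$$
for an integer $\gamma \geq 2$. The cone generated by $S'$ has no integral point with $0<Y<\gamma$, since such a point would belong to $P$. Therefore all the ratios $X/Y$ on $S'$ lie strictly between two consecutive Farey fractions of order $\gamma-1$. These fractions correspond to a basis $\bu_1,\bu_2$ of $\zed^2$ whose $Y$-coordinates are positive and have sum at least $\gamma$. Every point of $S'$ has the form $\alpha \bu_1 + \beta \bu_2$ with integers $\alpha,\beta \geq 1$, and its $Y$-coordinate is at least $\gamma+(\alpha-1)+(\beta-1)$. Hence $\alpha,\beta \leq w$.
\endproof

Suppose that a non-zero polynomial $F$ of degree at most $M$ vanishes on $S$. Write $k(\be)$ for the number of rows in direction $\be$ which are contained in the curve $F=0$. Each of them gives a linear factor of $F$, so
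\begin{equation}
\label{total}
\sum_{\be} k(\be) \leq M.
\end{equation}
Dividing $F$ by the factors belonging to one direction $\be$, we see that
\begin{equation}
\label{bezout}
|S \cap \rho| \leq M-k(\be)
\end{equation}
for every row $\rho$ in this direction which is not contained in the curve. The next lemma is an elementary counterpart of Ito's slicing estimate for Seshadri constants \cite{ito1}.

\begin{lem} \label{rows} Let $F$ be as above, let $\be$ be a direction, and put $k=k(\be)$. Then
$$w \left( 1 - \frac{M-k+1}{\lambda(\be)} \right) < k+1.$$
\end{lem}

\proof
Put $D=M-k+1 \geq 1$. We may assume that $\be=(1,0)$ and $\lambda(\be)>D$. The length of the chord of $P$ at height $y$ is a non-negative concave function of $y$, defined on an interval of length at least $w$. It is therefore at least $D$ on a closed interval of length at least $w(1-D/\lambda(\be))$. If the lemma were false, this interval would contain $k+1$ integers. Each of the corresponding rows would contain at least $D$ points of $S$, and so would lie in the curve by (\ref{bezout}). This contradicts the definition of $k$.
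\endproof

We also need a bound for sets contained in a cross.

\begin{lem} \label{cross} Let $k \in \{1,2\}$, and suppose that $S$ is covered by the lines $X=j$ and $Y=j$ with $0 \leq j \leq k-1$. Suppose also that one of these vertical lines and one of these horizontal lines each contain at least $2k+1$ points of $S$. Then $w \leq 3k-1$.
\end{lem}

\proof
We first show that $P$ misses the quadrant $X,Y \geq k$. Suppose not. Then $P$ has a vertex with $X \geq k$, which must have $Y<k$, and a vertex with $Y \geq k$, which must have $X<k$. A convex polygon which meets all four closed quadrants at a point contains that point. Since $(k,k) \notin P$, the polygon misses the quadrant $X,Y \leq k$.

The $2k+1$ points on a vertical line then all have $Y \geq k+1$, so $P$ has a point with $Y \geq 3k+1$. It also has a horizontal chord of length at least $2k$ at a height between $0$ and $k-1$. Its chord at height $k$ thus has length at least $2k(2k+1)/(3k+1)>1$, and contains a point of $S$. This point must have $X \leq k-1$, which is a contradiction. By symmetry,
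\begin{equation}
\label{planks}
P \subset \{ -1<X<k \} \cup \{ -1<Y<k \}.
\end{equation}

Let $k=1$. If $w \geq 3$, then $S$ contains points $(a,0)$ and $(0,b)$ with $|a|,|b| \geq 2$, and their midpoint violates (\ref{planks}).

Let $k=2$. The bound $w<6$ now follows from the two-plank case of the affine plank problem, proved by Bang \cite{bang2}. Here is a direct argument. Write $x=X-\frac12$ and $y=Y-\frac12$. Strictly separating the compact set $P$ from each of the four quadrants excluded by (\ref{planks}), we find positive numbers $m_1,\dots,m_4$ such that on $P$
\begin{align*}
m_1 x + y &< \tfrac32 (m_1+1), & -m_2 x + y &< \tfrac32 (m_2+1), \\
-m_3 x - y &< \tfrac32 (m_3+1), & m_4 x - y &< \tfrac32 (m_4+1).
\end{align*}
Put $\eta = h(m_1+m_4, m_2+m_3)$. Eliminating $y$, and then $x$, we obtain
\begin{align*}
w_X(S) &< 3 + \frac{3}{m_1+m_4} + \frac{3}{m_2+m_3} = 3 + \frac{3}{\eta}, \\
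w_Y(S) &< 3 + 3h(m_1,m_2) + 3h(m_4,m_3) \leq 3+3\eta.
\end{align*}
One of these two widths is less than $6$.
\endproof
\bigskip

\section{Lattice points in adjacent rows}

Call a direction {\it rich} if it has two adjacent rows, one containing at least $M+1$ points of $S$ and the other at least $M$. If a non-zero polynomial of degree at most $M$ vanishes on $S$, then two applications of (\ref{bezout}) show that it vanishes on both rows. Thus $k(\be) \geq 2$ for every rich direction $\be$. In this section we give a criterion for richness. Put $g=w-M$. We will often assume that
\begin{equation}
\label{range}
g \geq 2, \qquad w \leq 4g-2.
\end{equation}

Let $\be=(1,0)$, and suppose that $w_X(S)=w$. Choose points $A,A' \in S$ at which $X$ is smallest and largest, and points $C,C' \in S$ at which $X-Y$ is smallest and largest, respectively. Write
\begin{equation}
\label{frame}
A'-A=(w,p), \qquad C'-C=(w-t,-q).
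\end{equation}
Since $w_X(S)=w$ and $w-t+q=w_{X-Y}(S) \geq w$, we have $0 \leq t \leq q$. {\it We assume that $p \geq 0$}, and define the {\it defect}
$$\delta = \frac{pt}{p+q},$$
with $\delta=0$ if $p=q=0$. When $p+q>0$, the two points
\begin{equation}
\label{ends}
\frac{qA+pC}{p+q}, \qquad \frac{qA'+pC'}{p+q}
\end{equation}
differ by $(w-\delta,0)$. When $p=q=0$, so do $A$ and $A'$. Hence in all cases
\begin{equation}
\label{chord}
\lambda(\be) \geq w-\delta, \qquad \delta \leq h(p,t).
\end{equation}

\begin{lem} \label{quad} Suppose that $p,q>0$, that $A \neq C$ and $A' \neq C'$, and that $\delta \leq g$. Then $\be$ is rich.
\end{lem}

\proof
By the extremal choice of the four points, the non-zero vectors $C-A$ and $A'-C'$ both satisfy $0 \leq X \leq Y$. So the segments $AC$ and $C'A'$ are graphs $X=\alpha(Y)$ and $X=\beta(Y)$ of affine functions with slopes in $[0,1]$. The points (\ref{ends}) are interior points of these segments and have the same height. The common domain $I$ of $\alpha$ and $\beta$ is therefore an interval of positive length with integer endpoints, and $\beta-\alpha$ takes the value $w-\delta \geq M$ on it.

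Since $\beta-\alpha$ is affine, it is at least $M$ at an endpoint $y$ of $I$. One of the numbers $\alpha(y)$, $\beta(y)$ is an integer, so
$$\lfloor \beta(y) \rfloor - \lceil \alpha(y) \rceil + 1 \geq M+1.$$
Now replace $y$ by the neighbouring integer in $I$. Each of $\lfloor \beta \rfloor$ and $\lceil \alpha \rceil$ changes by at most one, and they do not move in opposite directions. Hence the neighbouring row contains at least $M$ points of $S$.
\endproof

When two of the four points coincide we use the following lemma. Its points are not required to be extremal.

\begin{lem} \label{tri} Assume (\ref{range}). Suppose that $X \geq -w$ on $S$, and that $S$ contains points
$$V=(0,0), \qquad A=(-w,-p), \qquad C=(c,q),$$
where $p,q \geq 0$, $p+q \leq w$ and $c \leq q-w$. Then $(1,0)$ is rich.
\end{lem}

\proof
If $p=0$ or $q=0$, then $(-w,0) \in S$, so the row $Y=0$ contains $w+1$ points of $S$. Some point of $S$ has $|Y| \geq w/2$. The adjacent row on its side meets $P$ in a chord of length at least $w(1-2/w) \geq M$, and we are done.

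Now let $p,q \geq 1$, and put $s=p+q \leq 4g-2$. If $a,b$ are non-negative integers with $a+b=s-1$, then
$$4ab \leq (s-1)^2 = s(s-2)+1 \leq 4(g-1)s+1,$$
and so $ab \leq (g-1)s$. Consequently
$$(p-1)q \leq (g-1)s, \qquad pq \leq (p+1)q = s+p(q-1) \leq gs.$$
For $j \in \{-1,0,1\}$ the segment $AC$ meets the row $Y=j$ at a point with $X \leq -w+(p+j)q/s$. Thus $P$ has points with
\begin{equation}
\label{left}
X \leq -M-1 \ \text{ on the row } Y=-1, \qquad X \leq -M \ \text{ on the rows } Y=0,1.
\end{equation}
In particular, the row $Y=0$ contains $M+1$ points of $S$. It remains to find $M$ points in an adjacent row.
\smallskip

{\it Case 1.} Some $Z \in S$ has $Y \leq -w/2$. The segment $VZ$ meets the row $Y=-1$ at a point with $X \geq -2$. By (\ref{left}), the $M$ integral points of this row with $-M-1 \leq X \leq -2$ belong to $S$.
\smallskip

{\it Case 2.} We have $Y \geq -(w-1)/2$ on $S$. Then $p \leq (w-1)/2$, and $S$ has a point $Z=(z_1,z_2)$ with $z_2 \geq (w+1)/2$. The segment $VZ$ meets the row $Y=1$ at $X=z_1/z_2 > -2$. If $z_1 \geq -z_2$, then by (\ref{left}) the $M$ integral points of this row with $-M \leq X \leq -1$ belong to $S$. Otherwise $0 \leq w+z_1 \leq w-z_2-1 \leq (w-3)/2$, and the segment $AZ$ meets the row $Y=1$ at a point where
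$$X+w = \frac{p+1}{p+z_2}\,(w+z_1) \leq \frac{w+1}{2w} \cdot \frac{w-3}{2} < \frac{w-2}{4} \leq g-1.$$
Then the $M$ integral points of this row with $-M-1 \leq X \leq -2$ belong to $S$.
\endproof

\begin{cor} \label{criterion} In the notation of (\ref{frame}), assume (\ref{range}) and $\delta \leq g$. If $A=C$ or $A'=C'$, assume also that $p+q \leq w$. Then $\be$ is rich.
\end{cor}

\proof
If $p=0$ or $q=0$, then two points of $S$ differ by $(w,0)$, and Lemma \ref{tri} applies to them with both parameters equal to zero. If $A'=C'$, move this point to the origin and apply Lemma \ref{tri} with $c=t-w$. The case $A=C$ reduces to this one under the map $\bz \mapsto -\bz$. In all other cases Lemma \ref{quad} applies.
\endproof
\bigskip

\section{Chords in three directions}

In this section $S \subset [0,w]^2$. Since $S$ has lattice width $w$, it has points $L,R,B,U$ on the left, right, bottom and upper sides of the square. Write
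$$R-L=(w,p_1), \qquad U-B=(p_2,w).$$
Interchanging the coordinates interchanges $p_1$ and $p_2$, and the reflection $X \mapsto w-X$ changes both their signs. We may therefore assume that $p_1 \geq |p_2|$.

We apply the construction of section 3 to the directions
$$\be_1=(1,0), \qquad \be_2=(0,1), \qquad \be_3=(1,1),$$
any two of which form a basis of $\zed^2$. Write $t_i,q_i,\delta_i$ for the resulting values of $t,q,\delta$.
\begin{itemize}
\item For $\be_1$ use the coordinates $(X,Y)$ and $(A,A')=(L,R)$. Here $p=p_1$.
\item For $\be_2$ take $(A,A')=(B,U)$. If $p_2 \geq 0$, use the coordinates $(Y,X)$ and the points $C,C'$ chosen for $\be_1$, in the opposite order. If $p_2<0$, use the coordinates $(Y,-X)$. In both cases $p=|p_2|$.
\item For $\be_3$ use the coordinates $(X,X-Y)$ and $(A,A',C,C')=(L,R,B,U)$. Here $p=w-p_1$ and $t_3=q_3=w-p_2$.
\end{itemize}

\begin{lem} \label{defects} The defects have the following properties.
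\begin{enumerate}
\item[(i)] If $p_2 \geq 0$, then $\delta_1+\delta_2+\delta_3 \leq 3w/4$.
\item[(ii)] If $p_2<0$, then $\delta_2 < w/5$.
\item[(iii)] At least two of $\delta_1,\delta_2,\delta_3$ are at most $w/3$.
\end{enumerate}
\end{lem}

\proof
Suppose first that $p_2 \geq 0$. Then $t_2=w-q_1$, so $t_1+t_2 \leq w$. We have
$$\delta_1 \leq h(p_1,t_1), \qquad \delta_2 \leq h(p_2,t_2), \qquad \delta_3 = h(w-p_1,w-p_2).$$
The six arguments lie in $[0,w]$ and have sum at most $3w$, which gives (i). Since $h(w/2,w)=w/3$, a defect can exceed $w/3$ only if both of its arguments exceed $w/2$. For two defects at once this would contradict either $t_1+t_2 \leq w$ or $p_i+(w-p_i)=w$. Thus (iii) holds.

Now suppose that $r=-p_2>0$. The points $B,U$ show that $w_{X-Y}(S) \geq w+r$, and the points $L,R$ show that $w_{X+Y}(S) \geq w+p_1$. In other words, $t_1 \leq q_1-r$ and $t_2 \leq q_2-p_1$. As $q_1,q_2 \leq w$ and $r \leq p_1$, we obtain
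$$\delta_1 \leq \frac{p_1(w-r)}{w+p_1}, \qquad \delta_2 \leq \frac{r(w-r)}{w+r}, \qquad \delta_3 = \frac{(w-p_1)(w+r)}{2w-p_1+r}.$$
Assertion (ii) follows from $w(w+r)-5r(w-r)=(w-2r)^2+r^2>0$. If both $\delta_1$ and $\delta_3$ exceeded $w/3$, we would have
$$p_1(2w-3r) > w^2, \qquad (w-p_1)(2w+3r) > w(w+r) > w^2.$$
The product of the left-hand sides is $p_1(w-p_1)(4w^2-9r^2) \leq w^4$, a contradiction. This proves (iii).
\endproof

\begin{prop} \label{alternative} Assume (\ref{range}). Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Each direction $\be_i$ with $\delta_i \leq g$ is rich.
\item[(b)] Both $\be_1$ and $\be_2$ are rich, and $\lambda(\be_1) \geq w - \frac{(w-1)^2}{4w}$.
\end{enumerate}
\end{prop}

\proof
If $A=C$ or $A'=C'$ in (\ref{frame}), then $p+q$ is the difference of the second coordinates of two points of $S$. For $\be_1$ and $\be_2$ this is at most $w$. So Corollary \ref{criterion} gives (a), unless its last hypothesis fails for $\be_3$.

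In that event $p_1+p_2 \leq w-1$, and either $L=B$ or $R=U$. After a half-turn of the square if necessary,
$$L=B=(0,0), \qquad R=(w,p_1), \qquad U=(p_2,w),$$
and in particular $p_1,p_2 \geq 0$. Move $R$ to the origin and apply Lemma \ref{tri} to $R,L,U$, with $p=p_1$, $q=w-p_1$ and $c=p_2-w$. We find that $\be_1$ is rich. The same argument with the coordinates interchanged shows that $\be_2$ is rich. Finally, the horizontal chord of the triangle $LRU$ through $R$ has length $w-p_1p_2/w$, and $p_1p_2 \leq (w-1)^2/4$.
\endproof
\bigskip

\section{Points outside of a curve}

We now have everything that is needed for Problem \ref{problem2}.
\bigskip

{\it Proof of Theorem \ref{main}.}
Suppose that $F$ vanishes on $S$. Replace $S$ by a convex lattice subset which is minimal subject to (\ref{hyp}), and put $w=w(S) \geq 1$. Deleting a vertex of the convex hull leaves a convex lattice set, so by Lemma \ref{square} we may assume that $S \subset [0,w]^2$. We use the notation of section 4.

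The set $S$ is not collinear, so $M \geq 2$. By (\ref{hyp}), either $3w \geq 4M+5$ or $5M-2 \leq 3w \leq 4M+4$. In the latter case $(M,w)$ is one of
$$(5,8), \quad (4,6), \quad (3,5), \quad (2,4), \quad (2,3).$$
Condition (\ref{range}) holds when $3w \geq 4M+5$, and also for each of these pairs except the last.
\smallskip

{\it Case 1: $3w \geq 4M+5$.} By Lemma \ref{defects}, some $\delta_i$ is at most $w/4<g$. By (\ref{chord}), either alternative of Proposition \ref{alternative} therefore provides a rich direction $\be$ with $\lambda(\be) \geq 3w/4$. Put $k=k(\be) \geq 2$. Lemma \ref{rows} gives
$$w - \tfrac43 (M-k+1) < k+1,$$
so $3w < 4M+7-k \leq 4M+5$, a contradiction.
\smallskip

{\it Case 2: $(M,w)=(5,8)$.} Here $g=3$. If $\be$ is rich, then $k=k(\be)$ lies between $2$ and $5$, and Lemma \ref{rows} gives
\begin{equation}
\label{eight}
\lambda(\be) < \frac{8(6-k)}{7-k} \leq \frac{32}{5}.
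\end{equation}
Since $8-\frac{49}{32} > \frac{32}{5}$, alternative (b) of Proposition \ref{alternative} is excluded, and (a) holds. If some $\delta_i$ were at most $8/5$, then $\be_i$ would be rich and (\ref{chord}) would contradict (\ref{eight}). So all three defects exceed $8/5=w/5$. By Lemma \ref{defects}(ii) we have $p_2 \geq 0$, and by Lemma \ref{defects}(i) the defects have sum at most $6$. Each of them is then less than $6-\frac{16}{5}<g$, so all three directions are rich. Now (\ref{total}) gives $M \geq 6$, a contradiction.
\smallskip

{\it Case 3: $(M,w)$ is $(4,6)$, $(3,5)$ or $(2,4)$.} Here $g=2 \geq w/3$. By Lemma \ref{defects}(iii) and Proposition \ref{alternative}, two of the directions $\be_i$ are rich. By (\ref{total}) we must have $M=4$, and the curve $F=0$ consists of two adjacent rows in each of these directions. One row of each pair contains at least five points of $S$. Taking the two directions as a basis and translating, we can apply Lemma \ref{cross} with $k=2$. It gives $w \leq 5$, a contradiction.
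\smallskip

{\it Case 4: $(M,w)=(2,3)$.} By Lemma \ref{defects}(iii) and (\ref{chord}), two of the directions have $\lambda(\be_i) \geq 2$. In any direction, some longest chord of the polygon $P$ has a vertex as an endpoint. So each of these two directions has a row containing at least three points of $S$, and the curve $F=0$ is the union of these two rows. Lemma \ref{cross} with $k=1$ gives $w \leq 2$, a contradiction.
\qed
\bigskip

We next examine how sharp Theorem \ref{main} is. Let
$$\bu_1=(1,0), \qquad \bu_2=(0,1), \qquad \bu_3=(-1,-1),$$
and let $S_n$ be the set of integral points of the triangle with vertices $n\bu_1,n\bu_2,n\bu_3$. This triangle is a familiar extremal example in problems on lattice width, going back to \cite{fm}. By Pick's formula,
$$|S_n| = \tfrac32 n(n+1)+1.$$

\begin{prop} \label{sharp} Let $n \geq 1$. Any family of parallel lines which covers $S_n$ has at least $2n+1$ members, and $w(S_n)=2n$. If $2M \geq 3n$, then some non-zero polynomial of degree at most $M$ vanishes on $S_n$.
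\end{prop}

\proof
Since $\bu_1+\bu_2+\bu_3=0$, a non-zero real linear form is positive at some $\bu_i$ and negative at some $\bu_j$. It takes $2n+1$ different values at the points $m\bu_i$ and $m\bu_j$ with $0 \leq m \leq n$. As $w_X(S_n)=2n$, the first assertion follows.

Consider the operator
$$(\Delta f)(\bz) = f(\bz+\bu_1)+f(\bz+\bu_2)+f(\bz+\bu_3)-3f(\bz).$$
It lowers the degree of a polynomial by at least two. Hence the polynomials $F$ of degree at most $M$ with $\Delta F=0$ form a space of dimension at least $\binom{M+2}{2}-\binom{M}{2}=2M+1$.

On the other hand, the equations $(\Delta f)(\bz)=0$ with $\bz \in S_{n-1}$ involve only the values of $f$ on $S_n$. They are linearly independent. Indeed, in any non-empty set of them, take one for which $\bz$ has the largest $X$-coordinate; the value $f(\bz+\bu_1)$ occurs in none of the others. So the functions on $S_n$ which satisfy these equations form a space of dimension $|S_n|-|S_{n-1}|=3n<2M+1$. Restriction to $S_n$ therefore has a non-zero kernel.
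\endproof

Thus, when $M$ is divisible by $3$, the largest lattice width of a convex lattice set on a curve of degree $M$ is either $4M/3$ or $4M/3+1$.
\bigskip

\section{The problem of Brass}

We finally return to coverings by lines.
\bigskip

{\it Proof of Theorem \ref{brass}.}
Let $K$ be the convex body. We may assume that $S=K \cap \zed^2$ is non-empty, so that it is a convex lattice set. The product of the equations of the $N$ lines is a non-zero polynomial of degree $N$ which vanishes on $S$. By Theorem \ref{main},
$$w(S)+1 \leq \min \left\{ \frac{5N}{3},\ \frac{4N+7}{3} \right\},$$
and $S$ lies on $w(S)+1$ parallel lines. In particular $c(2) \leq 5/3$.

For the opposite inequality, take the triangle with vertices $(2,0)$, $(0,2)$ and $(-2,-2)$. Its set of integral points is
$$S_2 = \{ m\bu_i : -1 \leq m \leq 2,\ 1 \leq i \leq 3 \}.$$
These ten points lie on the three lines $X=0$, $Y=0$ and $X=Y$. By Proposition \ref{sharp} they do not lie on four parallel lines. Hence $c(2) \geq 5/3$.
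\qed
\bigskip

By the second bound of Theorem \ref{brass}, the ratio $5/3$ cannot be approached for large $N$. Proposition \ref{sharp} shows that the asymptotic factor $4/3$ is optimal for curves, so any improvement of it for lines has to use more than the degree of their union. We do not know whether $N+O(1)$ parallel lines always suffice. Our results do not decide Corzatt's conjecture, nor Problem \ref{p1} for $d \geq 3$.

\end{document}
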